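\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\softmax}{\operatorname{softmax}}

\begin{document}

\title{\bf Optimal sequential aggregation in multiclass classification with unbounded scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider aggregation of $M$ score functions for $K$ classes under the multinomial logistic loss, with no bound on the scores or on the weights. Observations from an unknown distribution arrive one at a time, and an aggregate is judged by its cumulative regret over $n$ rounds.

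We show that the optimal regret is of order $M\ln(K)\ln(1+n/M)$ for both convex and linear aggregation. If the distribution of the features is known, a regret of order $M\ln(Kn/M)$ is attainable, so not knowing it turns a sum of two logarithms into their product. The optimal aggregate has no tuning parameters. It predicts with a random face of the polyhedron of weights that reproduce the past labels under latent Gumbel noise.

We then allow the labels to be chosen by an adversary who sees all the features, and obtain a regret of order $M\ln(MK)\ln(Kn)$. In particular, unrestricted logistic regression with i.i.d.\ features from an unknown law has $\mathcal O(\ln n)$ regret in every dimension, with a constant that depends only on the dimension. This answers a question left open by Wu and Szpankowski (2026). The same method gives $\mathcal O(\ln n)$ regret for nonlinear aggregation, including every fixed ReLU, sigmoid or softmax network with unrestricted weights.
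\end{abstract}

\section{Introduction}

An aggregation problem is specified by a \emph{dictionary} of score functions $\cF=\{f_1,\ldots,f_M\}$, $f_j:\cX\to\R^K$, and a set of weights $\Theta\subseteq\R^M$. One wants to predict a label $Y\in\{1,\ldots,K\}$ from a feature $X\in\cX$ almost as well as the best combination $f_\theta=\sum_j\theta_jf_j$ with $\theta\in\Theta$. Model selection, convex and linear aggregation correspond to taking for $\Theta$ the canonical basis, the simplex $\Delta_M$ and the whole of $\R^M$. We work with the multinomial logistic loss and its risk under a distribution $\pi$,
\[
l(f(x),y)=-\ln\softmax(f(x))_y,\qquad R(f)=\E_\pi\, l(f(X),Y),
\]
where $\softmax(v)_k=e^{v_k}/\sum_{k'}e^{v_{k'}}$.

A \emph{sequential aggregate} produces in round $t$ a score function $\hat f_t$ from the observations $(X_1,Y_1),\ldots,(X_{t-1},Y_{t-1})$. It may be improper, that is, lie outside $\operatorname{span}(\cF)$. Its regret is
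\[
\Reg_n(\Theta)=\sum_{t=1}^n l(\hat f_t(X_t),Y_t)-\inf_{\theta\in\Theta}\sum_{t=1}^n l(f_\theta(X_t),Y_t).
\]
For an i.i.d.\ sample from $\pi$, the expected regret is at least the cumulative excess risk
\[
\mathcal E_n(\Theta)=\sum_{t=1}^n\Big(\E R(\hat f_t)-\inf_{\theta\in\Theta}R(f_\theta)\Big).
\]
We prove upper bounds for the former and lower bounds for the latter.

\begin{definition}\label{def:rate}
A function $\psi(M,K,n)$ is an optimal rate of sequential aggregation if, for some absolute constants $c_1,c_2>0$:
\begin{enumerate}
\item Every dictionary admits a sequential aggregate with $\E\Reg_n(\Theta)\le c_1\psi(M,K,n)$ for all $\pi$.
\item For some dictionary, every sequential aggregate has $\mathcal E_n(\Theta)\ge c_2\psi(M,K,n)$ for some $\pi$.
\end{enumerate}
\end{definition}

Optimal rates of aggregation go back to Nemirovski (2000) and Tsybakov (2003) for regression, and to Rigollet (2012) for generalized linear models. Many optimal procedures are averages of sequential aggregates and are analyzed through their regret (Catoni, 2004; Juditsky et al., 2008). Under the logistic loss, exponential weights have regret at most $\ln M$ for model selection. For convex combinations of class probabilities, the regret is at most $(M-1)\ln(n+1)$ (Cover, 1991). Neither result needs any assumption.

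Combinations of \emph{scores} are harder. Abramovich and Davidovitch-Servadio (2026) studied them in the multiclass setting under the assumption $\|f_j(x)\|_\infty\le B$, and found that improper aggregates attain rates free of $K$. The proof of their Theorem 10 gives
\begin{equation}\label{eq:bounded}
\mathcal E_n(\Delta_M)\le (M-1)\Big(1+\ln\Big(1+\frac{4Bn}{M-1}\Big)\Big).
\end{equation}
Similar bounds for logistic regression are due to Kakade and Ng (2004) and Foster et al.\ (2018). They grow with $B$ and give nothing for linear aggregation. When the features are chosen by an adversary, the dependence on $B$ cannot be removed (Foster et al., 2018).

It can be removed when the features are known in advance. For two classes the regret is then of order $M\ln n$ over all of $\R^M$ (Drmota et al., 2024; Qian et al., 2024). In the usual statistical setting, however, the features are drawn from an unknown distribution and revealed one by one. The general methods for this setting either sum risk bounds over the rounds (Bilodeau et al., 2023) or construct stochastic sequential covers (Wu et al., 2023), and they lead to at least two logarithmic factors. Wu and Szpankowski (2026) recently treated the planar case. They left open whether unrestricted logistic regression admits a logarithmic bound whose constant depends only on the dimension.

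We answer this question and determine the optimal rate jointly in $M$, $K$ and $n$. For i.i.d.\ data we prove that the minimax regret of both convex and linear aggregation lies between
\[
(M-1)\ln(K)\ln\Big(1+\frac nM\Big)\qquad\text{and}\qquad 2M\ln(2K)\ln\Big(\frac{en}M\Big).
\]
Thus one logarithm of $n$ suffices without any boundedness. On the other hand, the absence of $K$ from \eqref{eq:bounded} is a consequence of boundedness. In general, $\ln K$ multiplies the regret.

We next keep the features random and let the labels be arbitrary. A second aggregate has regret of order $M\ln(MK)\ln(Kn)$ simultaneously for all label sequences. Its analysis uses only a combinatorial property of the model, and yields $\mathcal O(\ln n)$ regret for every parametric model built from arithmetic operations, comparisons, exponentials and logarithms. Our results concern statistical optimality. We make no claim that the aggregates can be computed efficiently.

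Section \ref{sec:prelim} collects the facts about the logistic loss that we need. The optimal rate is obtained in Section \ref{sec:linear}. Section \ref{sec:labels} deals with arbitrary labels and Section \ref{sec:nonlinear} with nonlinear aggregation. The proofs are deferred to the Appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Throughout, $K\ge2$ and the functions $f_j$ are only assumed to be measurable. We write $F(x)=(f_1(x),\ldots,f_M(x))\in\R^{K\times M}$ and $p_\theta(y|x)=\softmax(f_\theta(x))_y$. The letter $c$ denotes absolute constants that may change between statements.

A random sequence is \emph{exchangeable} if its law is invariant under permutations. Examples are an i.i.d.\ sample and a fixed list presented in uniformly random order. An exchangeable sequence has the same law as a random permutation of itself. By conditioning, it is therefore enough to prove upper bounds for a fixed list in random order.

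Both of our aggregates are probability mixtures. Let $\omega$ be an auxiliary random element, independent of the data. For each $\omega$, let $q_t^\omega$ be a probability vector on $\{1,\ldots,K\}$ that depends on $x_1,\ldots,x_t$ and $y_1,\ldots,y_{t-1}$. Put $W_0=1$ and
\begin{equation}\label{eq:mixture}
W_t(y_1,\ldots,y_t)=\E_\omega\prod_{s=1}^tq_s^\omega(y_s),\qquad
\hat f_t(x_t)_y=\ln\frac{W_t(y_1,\ldots,y_{t-1},y)}{W_{t-1}(y_1,\ldots,y_{t-1})}.
\end{equation}
In our constructions $W_t>0$. The ratios in \eqref{eq:mixture} sum to one over $y$, so $\hat f$ is a deterministic sequential aggregate with
\begin{equation}\label{eq:telescope}
\sum_{t=1}^n l(\hat f_t(x_t),y_t)=-\ln W_n .
\end{equation}

\subsection{Two properties of the logistic model}

The first property turns the likelihood into a system of linear inequalities. It rests on the classical random utility representation of the softmax (McFadden, 1974). Let $\xi_{ik}$, $i\ge1$, $1\le k\le K$, be independent standard Gumbel variables. An observation $(x_i,y_i)$ defines $K-1$ affine functions of $\theta\in\R^M$, which we call its \emph{constraints}:
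\begin{equation}\label{eq:constraints}
a_{ik}(\theta)=f_{\theta,y_i}(x_i)+\xi_{iy_i}-f_{\theta,k}(x_i)-\xi_{ik},\qquad k\ne y_i .
\end{equation}

\begin{lemma}\label{lem:gumbel}
Fix $(x_1,y_1),\ldots,(x_n,y_n)$.
\begin{enumerate}
\item For each $\theta$, the probability that all constraints are positive at $\theta$ equals $\prod_{i=1}^np_\theta(y_i|x_i)$.
\item Almost surely, any collection of constraints with a common zero has linearly independent gradients. In particular, it has at most $M$ members.
\end{enumerate}
\end{lemma}

The second property is that class probabilities are Lipschitz functions of the pairwise probabilities
\[
s_{kk'}(\theta,x)=\frac{e^{f_{\theta,k}(x)}}{e^{f_{\theta,k}(x)}+e^{f_{\theta,k'}(x)}} .
\]
It does not use the linearity of $f_\theta$ in $\theta$.

\begin{lemma}\label{lem:pairwise}
For all $\theta,\vartheta,x$ and $k$,
\[
|p_\theta(k|x)-p_\vartheta(k|x)|\le\sum_{k'\ne k}|s_{kk'}(\theta,x)-s_{kk'}(\vartheta,x)| .
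\]
\end{lemma}

\section{Convex and linear aggregation}\label{sec:linear}

Given the noise $\xi$, the weights that reproduce the past labels form a polyhedron. Random sets of this kind go back to Dempster (1966). The volume of the polyhedron can be arbitrarily small, so an analysis based on prior mass needs a bound on the scores. We measure the polyhedron by the number of its faces instead.

Let $S$ be a set of observations, and let $A$ be a set of their constraints that contains \emph{at most one constraint of each observation}. Consider the convex set
\[
\Phi_A(S)=\big\{\theta\in\R^M:\ a(\theta)=0\text{ for }a\in A,\ \ a(\theta)>0\text{ for all other constraints of }S\big\}.
\]
If it is nonempty, we call it a \emph{face} of $S$. The choice $A=\emptyset$ is allowed, and the only face of $S=\emptyset$ is $\R^M$.

In round $t$, define a probability vector $q_t^\xi$ as the law of the label obtained as follows.
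\begin{enumerate}
\item Draw a face $\Phi$ of the first $t-1$ observations uniformly at random.
\item If one label is the unique maximizer of $f_{\theta,k}(x_t)+\xi_{tk}$ over $k$ for all $\theta\in\Phi$, output this label.
\item Otherwise, or if there are no faces, output a uniformly random label.
\end{enumerate}
The \emph{face aggregate} is the mixture \eqref{eq:mixture} with $\omega=\xi$. It does not depend on the horizon $n$, and it is unchanged by invertible linear transformations of the dictionary.

\begin{theorem}\label{thm:upper}
Let $n\ge M$ and let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be exchangeable. For every dictionary, the face aggregate satisfies
\[
\E\Reg_n(\R^M)\le 2M\ln(2K)\ln\Big(\frac{en}{M}\Big).
\]
Moreover, for every $0<\delta<1$, with probability at least $1-\delta$,
\[
\Reg_n(\R^M)\le 2\ln(2K)\Big(2M\ln\Big(\frac{en}M\Big)+\ln\frac1\delta\Big).
\]
\end{theorem}

The proof shows that, up to a telescoping term, round $t$ costs at most $2\ln(2K)$ times the fraction of faces that lie on a constraint of observation $t$. A face lies on constraints of at most $M$ observations, so this fraction has mean at most $M/t$. The last step is backwards analysis, a standard device of computational geometry (Seidel, 1993; see also Clarkson and Shor, 1989).

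The next theorem shows that the bound has the right order in all three parameters, even for convex aggregation and a well-specified model.

\begin{theorem}\label{thm:lower}
For every $M\ge2$, $K\ge2$ and $n\ge1$ there is a dictionary of size $M$ on a finite set $\cX$ with the following property. For every sequential aggregate there is a distribution $\pi$, with $\pi(y|x)=p_\theta(y|x)$ for some $\theta\in\Delta_M$, such that
\[
\mathcal E_n(\Delta_M)\ge(M-1)\ln(K)\ln\Big(1+\frac nM\Big).
\]
\end{theorem}

Since $\Delta_M\subset\R^M$, the two theorems give our main conclusion.

\begin{corollary}\label{cor:rate}
For $n\ge M\ge2$ and $K\ge2$, the optimal rate of sequential convex aggregation and of sequential linear aggregation is
\[
\psi(M,K,n)=M\ln(K)\ln\Big(1+\frac nM\Big),
\]
and the face aggregate attains it.
\end{corollary}

The product of logarithms is caused by the unknown marginal distribution $\pi_X$. If $\pi_X$ is known, the aggregate can average over the future features, as in Rakhlin et al.\ (2012) and Bhatt et al.\ (2023). Together with Lemma \ref{lem:gumbel}, this standard argument gives the following bound.

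\begin{proposition}\label{prop:known}
Let $n\ge M$. For every dictionary and every $\pi_X$ there is a sequential aggregate, depending on $\pi_X$ and $n$, such that $\E\Reg_n(\R^M)\le M\ln(enK^2/M)$ for i.i.d.\ data from any $\pi$ with marginal $\pi_X$.
\end{proposition}

For instance, if $M\ge2$ is fixed and $K=n$, the regret is $\mathcal O(\ln n)$ when $\pi_X$ is known and of order $\ln^2n$ when it is not.

\section{Aggregation with arbitrary labels}\label{sec:labels}

We now assume only that the features $X_1,\ldots,X_n$ are exchangeable, and consider the worst-case regret
\[
\Reg_n^*(\Theta)=\max_{y_1,\ldots,y_n}\Reg_n(\Theta),
\]
whose expectation is the criterion of Wu et al.\ (2023). The labels may thus depend on future features, which the aggregate has not seen. The proof of Theorem \ref{thm:upper} no longer applies, because the constraints \eqref{eq:constraints} depend on the labels. We replace them by random thresholds that do not. The construction works for any class of score functions $\{f_\theta:\theta\in\Theta\}$, linear or not.

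A \emph{probe} is a pair $z=(x,u)\in\cX\times(0,1)$. Its \emph{tests} are the functions
\begin{equation}\label{eq:tests}
\theta\mapsto f_{\theta,k}(x)-f_{\theta,k'}(x)-\operatorname{logit}\Big(\frac{i+u}{K^2}\Big),\qquad k<k',\quad i=0,\ldots,K^2-1,
\end{equation}
where $\operatorname{logit}(s)=\ln(s/(1-s))$. There are at most $K^4/2$ of them. The sign of a test tells on which side of $(i+u)/K^2$ the number $s_{kk'}(\theta,x)$ lies. A probe \emph{cuts} a set $G\subseteq\Theta$ if one of its tests takes both a positive and a negative value on $G$.

\begin{definition}\label{def:decomposable}
Let $b,D$ be positive integers. The class is \emph{$(b,D)$-decomposable} if to each sequence $Z$ of at most $b$ probes one can assign sets $C_1(Z),\ldots,C_D(Z)\subseteq\Theta$, and to each $\theta\in\Theta$ one of these sets $C(Z,\theta)\ni\theta$, so that the following holds. For every $\theta$, every finite sequence of probes has a subsequence $Z$ of length at most $b$ such that no probe of the whole sequence cuts $C(Z,\theta)$.
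\end{definition}

We also require these assignments to be regular enough for the procedure below to be measurable. In both of our applications, all the quantities involved are definable functions of the numbers $F(x_t)$ and $u_t$ in the sense of Section \ref{sec:nonlinear}, and hence Borel.

Put $m=12b$. An \emph{instruction} is a pair $(I,j)$ with $I\subseteq\{1,\ldots,m\}$, $|I|\le b$ and $1\le j\le D$. Let $\omega$ consist of independent uniform variables $u_1,u_2,\ldots$ on $(0,1)$ and an independent sequence of i.i.d.\ uniform instructions. The predictor $q^\omega$ keeps a region $G$, initially $\Theta$, and a buffer, initially empty. In round $t$ it acts as follows.
\begin{enumerate}
\item It predicts $q_t^\omega(k)\propto\sup_{\theta\in G}p_\theta(k|x_t)+1/(Kt^2)$, where the supremum is zero if $G$ is empty.
\item If the probe $(x_t,u_t)$ cuts $G$, it appends this probe to the buffer.
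\item If the buffer now holds $m$ probes, it makes an \emph{update}. It reads the next instruction $(I,j)$, replaces $G$ by $G\cap C_j(Z_I)$, where $Z_I$ is the subsequence of the buffer at the positions $I$, and empties the buffer.
\end{enumerate}
The \emph{cell aggregate} is the mixture \eqref{eq:mixture} of these predictors. It does not depend on $n$. The nested regions are a sequential version of the hierarchical cuttings and point location schemes of Chazelle (1993) and Meiser (1993).

\begin{theorem}\label{thm:general}
Let the class be $(b,D)$-decomposable, let $n\ge2$, and let $X_1,\ldots,X_n$ be exchangeable. With probability at least $1-\delta$, the cell aggregate satisfies
\[
\Reg_n^*(\Theta)\le c\,(b\ln K+\ln D)\Big(\ln n+\frac1b\ln\frac D\delta\Big).
\]
The same bound with $\delta=1$ holds for $\E\Reg_n^*(\Theta)$.
\end{theorem}

For linear aggregation the tests are affine, and suitable cells are given by the vertical decomposition of an arrangement of hyperplanes. We use the fact, exploited by Ezra and Sharir (2019), that such a cell is determined by only $2M$ hyperplanes.

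\begin{lemma}\label{lem:prism}
For every dictionary, the class $\{f_\theta:\theta\in\R^M\}$ is $(b,D)$-decomposable with $b=2M$ and $D=(2MK^4+1)^{2M}$.
\end{lemma}

\begin{theorem}\label{thm:labels}
Let $n\ge\max(M,2)$ and let $X_1,\ldots,X_n$ be exchangeable. For every dictionary, the cell aggregate satisfies
\[
\E\Reg_n^*(\R^M)\le c\,M\ln(MK)\ln(Kn),
\]
and $\Reg_n^*(\R^M)\le c\ln(MK)\big(M\ln(Kn)+\ln(1/\delta)\big)$ with probability at least $1-\delta$.
\end{theorem}

Binary logistic regression on $\R^d$ corresponds to the dictionary $f_j(x)=(x_j,0)$, $j=1,\ldots,d$. Theorems \ref{thm:upper} and \ref{thm:labels} therefore settle the question of Wu and Szpankowski (2026).

\begin{corollary}\label{cor:logistic}
Consider logistic regression on $\R^d$ with unrestricted weights and i.i.d.\ features from an arbitrary unknown distribution, and let $n\ge\max(d,2)$. An expected worst-case regret of at most $c\,d\ln(2d)\ln n$ is attainable. If the pairs $(X_t,Y_t)$ are i.i.d., an expected regret of at most $3d\ln(en/d)$ is attainable.
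\end{corollary}

By Theorem \ref{thm:lower}, the order of Theorem \ref{thm:labels} in $n$ is optimal. The two bounds also agree in $M$ and $K$ when $\ln M=\mathcal O(\ln K)$ and $\ln(MK)=\mathcal O(\ln(n/M))$. For arbitrary labels and small $K$ a factor $\ln M$ remains between them, and we have not removed it.

\section{Nonlinear aggregation}\label{sec:nonlinear}

A dictionary can also be combined nonlinearly, for example by mixing probabilities with data-dependent gates or by feeding the scores to a neural network. Consider the class
\begin{equation}\label{eq:nonlinear}
f_\theta(x)=\Psi(\theta,F(x)),\qquad\theta\in\Theta\subseteq\R^d,
\end{equation}
where $\Psi:\Theta\times\R^{K\times M}\to\R^K$.

A set or a map is called \emph{definable} if it can be described by a first-order formula, with real parameters, in the structure $(\R,+,\cdot,<,\exp)$. Every map computed by a fixed finite sequence of arithmetic operations, comparisons, exponentials and logarithms is definable. This includes softmax-gated mixtures of experts and networks of fixed architecture with ReLU, sigmoid or softmax attention layers.

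\begin{theorem}\label{thm:definable}
Let $\Psi$ be definable. There is a constant $c(\Psi)$ such that, for every dictionary, the class \eqref{eq:nonlinear} admits a sequential aggregate with
\[
\E\Reg_n^*(\Theta)\le c(\Psi)\ln n
\]
for all $n\ge2$ and all exchangeable $X_1,\ldots,X_n$. Moreover, $\Reg_n^*(\Theta)\le c(\Psi)\ln(n/\delta)$ with probability at least $1-\delta$.
\end{theorem}

Thus, when the features are random, the logarithmic regret of regular parametric models extends to all definable models. No compactness, smoothness, identifiability or moment condition is needed. The constant $c(\Psi)$ is not explicit.

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:gumbel}}]
The variables $\exp(-f_{\theta,k}(x_i)-\xi_{ik})$ are independent and exponential with rates $e^{f_{\theta,k}(x_i)}$. For a given $i$, the one with $k=y_i$ is the strict minimum with probability $p_\theta(y_i|x_i)$. This proves the first claim.

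The constant terms $\xi_{iy_i}-\xi_{ik}$ of the constraints have a joint density on $\R^{n(K-1)}$, and the gradients are not random. Suppose that a nontrivial linear combination of the gradients of some collection vanishes. Then the collection can have a common zero only if the same combination of its constant terms vanishes, which has probability zero. There are finitely many collections.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:pairwise}}]
Write $p,s_{k'}$ for $p_\theta(k|x),s_{kk'}(\theta,x)$, and $\tilde p,\tilde s_{k'}$ for the same quantities at $\vartheta$. Since $1/p=1+\sum_{k'\ne k}(1/s_{k'}-1)$,
\[
p-\tilde p=\sum_{k'\ne k}\frac{p\,\tilde p}{s_{k'}\tilde s_{k'}}\,(s_{k'}-\tilde s_{k'}).
\]
It remains to note that $p\le s_{k'}$ and $\tilde p\le\tilde s_{k'}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Fix observations $(x_i,y_i)$, $i=1,\ldots,n$, and present them in a uniformly random order $\sigma_1,\ldots,\sigma_n$. The noise vectors are i.i.d., so in computing $W_n$ we may attach $(\xi_{ik})_k$ to observation $i$ rather than to round $i$. The constraints then do not depend on $\sigma$.

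Let $\Omega$ be the event that the second claim of Lemma \ref{lem:gumbel} holds and that all constraints are positive at some $\theta$. This event does not depend on $\sigma$, and by Lemma \ref{lem:gumbel},
\begin{equation}\label{eq:plausibility}
\Prob_\xi(\Omega)\ge\sup_{\theta\in\R^M}\prod_{i=1}^np_\theta(y_i|x_i)>0 .
\end{equation}
In Steps 1--3 we fix $\xi\in\Omega$. Let $N(S)$ be the number of faces of $S\subseteq\{1,\ldots,n\}$. Since $\Phi_\emptyset(S)$ is nonempty, $N(S)\ge1$. For $i\in S$, let $r(S,i)$ be the fraction of faces $\Phi_A(S)$ for which $A$ contains a constraint of observation $i$. Every face has $|A|\le M$, so
\begin{equation}\label{eq:sumr}
0\le r(S,i)\le1,\qquad\sum_{i\in S}r(S,i)\le M .
\end{equation}
Write $S_t=\{\sigma_1,\ldots,\sigma_t\}$, $N_t=N(S_t)$ and $r_t=r(S_t,\sigma_t)$.

\medskip\noindent\textbf{Step 1. Counting the new faces.}
Fix $t$, let $i=\sigma_t$, and let $O$ be the open convex set on which all constraints of observation $i$ are positive. Among the faces of $S_{t-1}$, let $U$ be the number contained in $O$, and let $V$ be the number that meet $O$ without being contained in it. Let $E=r_tN_t$ be the number of faces of $S_t$ that lie on a constraint of $i$. The other faces of $S_t$ are the nonempty sets $\Phi_A(S_{t-1})\cap O$. Hence $N_t=U+V+E$. We claim that
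\begin{equation}\label{eq:VE}
V\le E\le(K-1)V .
\end{equation}

Let $\Phi_A(S_{t-1})$ be counted in $V$. By convexity, it contains a point $\theta$ with $\min_ka_{ik}(\theta)=0$. Choose $k$ with $a_{ik}(\theta)=0$. The constraints that vanish at $\theta$ have independent gradients. So there is a direction along which those in $A\cup\{a_{ik}\}$ stay zero and the others increase. A small step in this direction gives a point of $\Phi_{A\cup\{a_{ik}\}}(S_t)$. Different sets $A$ give different faces, and thus $V\le E$.

Conversely, let $\Phi_{A\cup\{a_{ik}\}}(S_t)$ be a face and take a point in it. By the same independence, we can move this point slightly inside $\Phi_A(S_{t-1})$ so that $a_{ik}$ takes either sign, while the other constraints of $i$ stay positive. Therefore $\Phi_A(S_{t-1})$ is counted in $V$. For each $A$ there are $K-1$ values of $k$, which completes the proof of \eqref{eq:VE}.

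\medskip\noindent\textbf{Step 2. The cost of one round.}
A face counted in $U$ outputs $y_i$. A face counted in $V$ outputs a uniform label, because $y_i$ is the unique maximizer at some but not all of its points. Hence
\[
q_t^\xi(y_i)\ge\frac{U+V/K}{N_{t-1}} .
\]
We show that
\begin{equation}\label{eq:onestep}
\frac{U+V/K}{N_t}\ge(2K)^{-2r_t}.
\end{equation}
If $V=0$, then $E=0$ and both sides equal one. Otherwise $s=V/(V+E)$ lies in $[1/K,1/2]$ by \eqref{eq:VE}. The function $\ln(s/K)+2(1-s)\ln(2K)$ is concave in $s$. It vanishes at $s=1/2$, and at $s=1/K$ it equals $2\ln2-2\ln(2K)/K\ge0$. So $s/K\ge(2K)^{-2(1-s)}$. By the weighted arithmetic--geometric mean inequality,
\[
\frac{U+V/K}{N_t}=\frac U{N_t}+\frac{V+E}{N_t}\cdot\frac sK
\ge\Big(\frac sK\Big)^{(V+E)/N_t}\ge(2K)^{-2E/N_t},
\]
which is \eqref{eq:onestep}. Multiplying over $t$ and using $N_0=1\le N_n$, we get
\begin{equation}\label{eq:product}
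\prod_{t=1}^nq_t^\xi(y_{\sigma_t})\ge(2K)^{-2\rho},\qquad\text{where }\rho=\rho(\xi,\sigma)=\sum_{t=1}^nr_t .
\end{equation}

\medskip\noindent\textbf{Step 3. Averaging over the order.}
Reveal $\sigma$ backwards. The values $\sigma_{t+1},\ldots,\sigma_n$ determine $S_t$ and $r_{t+1},\ldots,r_n$, and given them $\sigma_t$ is uniform on $S_t$. By \eqref{eq:sumr}, the conditional mean of $r_t$ is at most $\min(1,M/t)$. These numbers sum to at most $M\ln(en/M)$. Since $e^r\le1+2r$ on $[0,1]$, successive conditioning gives
\begin{equation}\label{eq:rho}
\E_\sigma\rho\le M\ln\frac{en}M,\qquad\E_\sigma e^\rho\le\exp\Big(2M\ln\frac{en}M\Big).
\end{equation}

\medskip\noindent\textbf{Step 4. Averaging over the noise.}
By \eqref{eq:product}, $W_n\ge\Prob_\xi(\Omega)\,\E_\xi[(2K)^{-2\rho}\mid\Omega]$. Combining this with \eqref{eq:telescope}, \eqref{eq:plausibility} and Jensen's inequality, we obtain for every $\sigma$
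\[
\Reg_n(\R^M)\le2\ln(2K)\,\E_\xi[\rho\mid\Omega].
\]
The bound in expectation follows from \eqref{eq:rho} and Fubini's theorem. Another application of Jensen's inequality gives
\[
\E_\sigma\exp\Big(\frac{\Reg_n(\R^M)}{2\ln(2K)}\Big)\le\E_\xi\big[\E_\sigma e^\rho\mid\Omega\big]\le\exp\Big(2M\ln\frac{en}M\Big),
\]
and Markov's inequality yields the second bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Let $d=M-1$ and let $L$ be a large integer. Call the intervals $[iK^{-\ell},(i+1)K^{-\ell})\subseteq[0,1)$, with integer $i$, the intervals of level $\ell$. Let $\cX$ be the finite set of triples $x=(j,\ell,I)$, where $1\le j\le d$, $1\le\ell\le L$ and $I$ is an interval of level $\ell-1$. Denote by $\mu_1(x),\ldots,\mu_K(x)$ the midpoints of the $K$ intervals of level $\ell$ inside $I$. For $w\in\R^d$ define
\[
g_w(x)_k=2\mu_k(x)w_j-\mu_k(x)^2=w_j^2-(w_j-\mu_k(x))^2 .
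\]
The dictionary is $f_j=\lambda g_{de_j}$ for $j\le d$ and $f_M=\lambda g_0$, where $e_1,\ldots,e_d$ is the canonical basis and $\lambda>0$. Since $g_w$ is affine in $w$, we have $\lambda g_w\in\operatorname{conv}(\cF)$ for all $w\in[0,1]^d$.

Draw $w_1,\ldots,w_d$ independently and uniformly from the midpoints of the intervals of level $L$. Their first $L$ digits in base $K$ are independent and uniform. Given $w$, let $X=(j,\ell,I)$, where $j$ and $\ell$ are independent and uniform and $I$ is the interval of level $\ell-1$ containing $w_j$. Let $Y$ have conditional law $\softmax(\lambda g_w(X))$. This defines a well-specified distribution $\pi_w$.

The expected logarithmic loss of any predictor is at least the conditional entropy of the label given the information available to it. Hence, for any aggregate, the average of $\mathcal E_n(\Delta_M)$ over $w$ is at least
\begin{equation}\label{eq:entropy}
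\sum_{t=1}^nH(Y_t\mid X_1,\ldots,X_t,Y_1,\ldots,Y_{t-1})-nH(Y_1\mid X_1,w).
\end{equation}
For fixed $L$, this is a continuous function of a joint law on a finite set. As $\lambda\to\infty$, the label becomes the index of the subinterval of $I$ that contains $w_j$, which we identify with the $\ell$th digit of $w_j$. We evaluate \eqref{eq:entropy} for this limiting law. Its last term is zero.

Call round $t$ a record if $\ell_t>\ell_s$ for all $s<t$ with $j_s=j_t$. The pairs $(j_s,\ell_s)$ are independent of $w$. Given these pairs, at a record both $X_t$ and the past observations are functions of the first $\ell_t-1$ digits of $w_{j_t}$ and of the other coordinates of $w$. So $Y_t$ is conditionally uniform, and the $t$th entropy in \eqref{eq:entropy} is at least $\ln K$ times the probability of a record. This probability equals
\[
\frac1L\sum_{i=1}^L\Big(1-\frac i{dL}\Big)^{t-1}\ \xrightarrow[L\to\infty]{}\ \frac dt\Big(1-\Big(1-\frac1d\Big)^t\Big)>\frac d{d+t},
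\]
where we used $(1-1/d)^t\le e^{-t/d}<d/(d+t)$. Finally,
\[
\sum_{t=1}^n\frac d{d+t}\ge d\ln\frac{d+n+1}{d+1}=(M-1)\ln\Big(1+\frac nM\Big).
\]
Because of the strict inequality, we can choose first $L$ and then $\lambda$ so large that \eqref{eq:entropy} exceeds the claimed bound. Neither choice depends on the aggregate. For each aggregate, some $\pi_w$ attains at least the average.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:known}}]
Fix the features and the noise $\xi$. The pairwise comparisons of the perturbed scores define at most $nK^2$ hyperplanes in $\R^M$. They divide it into at most $(enK^2/M)^M$ open regions. This bounds the number of label sequences whose constraints are all positive at some $\theta$. Summing \eqref{eq:plausibility} over the labels gives
\begin{equation}\label{eq:shtarkov}
\sum_{y_1,\ldots,y_n}\sup_\theta\prod_{i=1}^np_\theta(y_i|x_i)\le\Big(\frac{enK^2}M\Big)^M .
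\end{equation}
Knowing $\pi_X$, the aggregate can compute
\[
\Lambda_t(y_1,\ldots,y_t)=\E\Big[\ln\sum_{y_{t+1},\ldots,y_n}\sup_\theta\prod_{i=1}^np_\theta(y_i|X_i)\ \Big|\ X_1,\ldots,X_t\Big].
\]
This is bounded, since each supremum lies in $[K^{-n},1]$. Put $\hat f_t(X_t)_y=\Lambda_t(Y_1,\ldots,Y_{t-1},y)$. By convexity of the log-sum-exp function, for all $y_1,\ldots,y_{t-1}$,
\[
\E\Big[\ln\sum_ye^{\Lambda_t(y_1,\ldots,y_{t-1},y)}\ \Big|\ X_1,\ldots,X_{t-1}\Big]\le\Lambda_{t-1}(y_1,\ldots,y_{t-1}).
\]
As $X_t$ is independent of the past, $\E\,l(\hat f_t(X_t),Y_t)\le\E\Lambda_{t-1}-\E\Lambda_t$, where both functions are evaluated at the observed labels. Since $-\Lambda_n$ is the smallest cumulative loss over $\R^M$, summing over $t$ gives $\E\Reg_n(\R^M)\le\Lambda_0$. Now apply \eqref{eq:shtarkov}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:general}}]
Fix $x_1,\ldots,x_n$ and present them in a uniformly random order $\sigma$. As before, attach $u_i$ to the feature $x_i$, and write $z_i=(x_i,u_i)$. The number of sets $I$ allowed in an instruction is at most $(em/b)^b=(12e)^b$. So there are at most $\Gamma=(12e)^bD$ instructions.

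\medskip\noindent\textbf{Step 1. The cost of normalization.}
For a nonempty $G\subseteq\Theta$, let
\[
o(G,x)=\max_{k<k'}\Big(\sup_{\theta\in G}s_{kk'}(\theta,x)-\inf_{\theta\in G}s_{kk'}(\theta,x)\Big),
\]
and let $\gamma(G,x)$ be the probability that $(x,u)$ cuts $G$ when $u$ is uniform. An open subinterval of $(0,1)$ of length $o$ contains one of the points $(i+u)/K^2$ with probability $\min(1,K^2o)$. Hence $\gamma\ge\min(1,K^2o)$. By Lemma \ref{lem:pairwise},
\begin{equation}\label{eq:osc}
|p_\theta(k|x)-p_\vartheta(k|x)|\le K\,o(G,x)\qquad\text{for }\theta,\vartheta\in G.
\end{equation}
Thus $1\le\sum_k\sup_{\theta\in G}p_\theta(k|x)\le\min(K,1+K^2o)$. Considering the cases $K^2o\le1$ and $K^2o>1$ separately, we obtain
\begin{equation}\label{eq:normalizer}
\ln\sum_{k=1}^K\Big(\sup_{\theta\in G}p_\theta(k|x)+\frac1{Kt^2}\Big)\le\gamma(G,x)\ln(eK)+\frac1{t^2}.
\end{equation}

\medskip\noindent\textbf{Step 2. A finite net.}
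Apply Definition \ref{def:decomposable} to the sequence of $n^3$ probes $(x_i,(j-1/2)/n^2)$, $i\le n$, $j\le n^2$. It shows that $\Theta$ is covered by at most $D(n^3+1)^b\le Dn^{4b}$ nonempty sets that none of these probes cuts. For each $x_i$, the thresholds of the probes form a grid of mesh $(Kn)^{-2}$ in $(0,1)$. So each of the sets $C$ has $o(C,x_i)\le(Kn)^{-2}$ for all $i$.

Choose a point in each set, and let $\cN$ be the collection of these points. It depends on neither $\sigma$ nor $u$. By \eqref{eq:osc}, for every $\theta\in\Theta$ there is $\vartheta\in\cN$ with
\begin{equation}\label{eq:net}
p_\theta(k|x_i)\le p_\vartheta(k|x_i)+\frac1{Kn^2}\qquad\text{for all }i,k.
\end{equation}

\medskip\noindent\textbf{Step 3. Following one point of the net.}
For $\vartheta\in\cN$, define the \emph{$\vartheta$-run} of the predictor by choosing the instructions as follows. At each update, take the first $I$, in a fixed ordering, for which no probe in the buffer cuts $C(Z_I,\vartheta)$, and the first $j$ with $C_j(Z_I)=C(Z_I,\vartheta)$. Such an $I$ exists by Definition \ref{def:decomposable}. Let $G_t$ be the region used for prediction in round $t$, and let $J_\vartheta=J_\vartheta(\sigma,u)$ be the number of updates in the $n$ rounds. The run does not depend on the labels, and $\vartheta\in G_t$ for all $t$.

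Fix $\sigma$. The region $G_t$ does not depend on $u_{\sigma_t}$, and fewer than $m(J_\vartheta+1)$ probes ever enter the buffer. Therefore
\begin{equation}\label{eq:cuts}
\E_u\sum_{t=1}^n\gamma(G_t,x_{\sigma_t})=\E_u\,\#\{t:z_{\sigma_t}\text{ cuts }G_t\}\le m(\E_uJ_\vartheta+1).
\end{equation}
Given $u$, the random instructions agree with those of the $\vartheta$-run with probability at least $\Gamma^{-J_\vartheta}$. Take any labels $y_1,\ldots,y_n$, indexed by rounds, and any $\theta$, and choose $\vartheta$ as in \eqref{eq:net}. By \eqref{eq:normalizer} and $\sum_tt^{-2}<2$,
\[
W_n\ge\prod_{t=1}^np_\theta(y_t|x_{\sigma_t})\cdot\E_u\exp\Big(-J_\vartheta\ln\Gamma-\ln(eK)\sum_{t=1}^n\gamma(G_t,x_{\sigma_t})-2\Big).
\]
Using \eqref{eq:telescope}, Jensen's inequality and \eqref{eq:cuts}, we conclude that
\begin{equation}\label{eq:regJ}
\Reg_n^*(\Theta)\le2+\big(\ln\Gamma+m\ln(eK)\big)(J^*+1),\qquad J^*=\max_{\vartheta\in\cN}\E_uJ_\vartheta .
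\end{equation}

\medskip\noindent\textbf{Step 4. The number of updates.}
Now fix $u$ and $\vartheta$, and let $\sigma$ be random. Let $\cV_0$ be the set of indices whose probes cut $\Theta$. For $i\ge1$, let $\cV_i$ be the set of indices that are still unseen after the $i$th update and whose probes cut the updated region. Put $\cV_i=\emptyset$ if there is no $i$th update. Update $i+1$ takes place exactly when $|\cV_i|\ge m$. In that case, given the history up to update $i$, its buffer is a uniform ordered sample of size $m$ from $\cV_i$, drawn without replacement.

A probe that cuts a set also cuts every larger set. So if $|\cV_{i+1}|>|\cV_i|/2$, then for some $I$ the set $C(Z_I,\vartheta)$ is cut by more than half of the probes of $\cV_i$ and by no probe in the buffer. We bound this event as in the sample compression argument of Littlestone and Warmuth (1986). Fix $I$ and condition on the entries of the buffer at these positions. This determines $C(Z_I,\vartheta)$. If more than half of $\cV_i$ cuts it and none of the entries drawn so far does, then the next entry fails to cut it with probability at most $1/2$. Hence the conditional probability that $|\cV_{i+1}|>|\cV_i|/2$ is at most $(12e)^b2^{-11b}\le e^{-4b}$. It follows that
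\[
\E_\sigma|\cV_{i+1}|^{2b}\le(4^{-b}+e^{-4b})\,\E_\sigma|\cV_i|^{2b}\le\tfrac34e^{-b}\,\E_\sigma|\cV_i|^{2b}.
\]
Since $J_\vartheta>i$ implies $|\cV_i|\ge1$, we get $\Prob_\sigma(J_\vartheta>i)\le(3/4)^ie^{-bi}n^{2b}$. Summing over $i$ gives
\[
\E_\sigma e^{bJ_\vartheta}\le1+4e^bn^{2b}\le5e^bn^{2b}.
\]

As in Wu et al.\ (2023), we finish with a union bound over a family that does not depend on the order. By Jensen's inequality,
\[
\E_\sigma e^{bJ^*}\le\sum_{\vartheta\in\cN}\E_u\E_\sigma e^{bJ_\vartheta}\le5De^bn^{6b}.
\]
Hence $J^*\le1+6\ln n+b^{-1}\ln(5D/\delta)$ with probability at least $1-\delta$, and the same bound with $\delta=1$ holds for $\E_\sigma J^*$. Substituting into \eqref{eq:regJ}, where $\ln\Gamma+m\ln(eK)\le c(b\ln K+\ln D)$, proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:prism}}]
Let $\mathcal H$ be a finite list of affine functions on $\R^M$, all nonnegative at $\theta$. We construct a $2M$-tuple $T=T(\mathcal H,\theta)$, whose entries are members of $\mathcal H$ or blanks, and a set $P(T)$ that depends only on $T$, such that:
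\begin{enumerate}
\item[(a)] $\theta\in P(T)$, and every $h\in\mathcal H$ is nonnegative on $P(T)$;
\item[(b)] deleting from $\mathcal H$ any members that do not occur in $T$ leaves $T$ unchanged.
\end{enumerate}

We use induction on $M$. For $M=0$, the tuple is empty and $P(T)$ is the single point of $\R^0$. For $M\ge1$, write $\vartheta=(\vartheta',\vartheta_M)$. According to the sign of the last coefficient of $h$, the inequality $h(\vartheta)\ge0$ is an upper bound $\vartheta_M\le g_h(\vartheta')$, a lower bound $\vartheta_M\ge g_h(\vartheta')$, or a condition $g_h(\vartheta')\ge0$, where $g_h$ is affine. Let $h^+$ be the first upper bound in the list that minimizes $g_h(\theta')$, and $h^-$ the first lower bound that maximizes it. Either is blank if there is no bound of its type. In the three cases put, respectively,
\[
h'=g_h-g_{h^+},\qquad h'=g_{h^-}-g_h,\qquad h'=g_h .
\]
The functions $h'$ are affine on $\R^{M-1}$ and nonnegative at $\theta'$. Let $T'$ be the tuple of this new list. Define $T$ as $h^+,h^-$ followed by the originals of the entries of $T'$, and put
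\[
P(T)=\{\vartheta:\ \vartheta'\in P(T'),\ h^+(\vartheta)\ge0,\ h^-(\vartheta)\ge0\},
\]
omitting blank conditions. Since $h'$ is determined by $h,h^+,h^-$, this set depends only on $T$.

Clearly $\theta\in P(T)$. If $\vartheta\in P(T)$ and $h$ is an upper bound, then $\vartheta_M\le g_{h^+}(\vartheta')\le g_h(\vartheta')$ by the induction hypothesis. Lower bounds are symmetric, and the third case is immediate. This gives (a). A deletion as in (b) changes neither $h^+$, $h^-$ nor the remaining functions $h'$, so (b) also follows by induction.

Given a sequence $Z$ of probes and a point $\theta$, list the tests of the probes in order and change the sign of those that are negative at $\theta$. Let $C(Z,\theta)=P(T)$, where $T$ is the tuple of this list. By (a), no probe of $Z$ cuts this set. By (b), the set is unchanged if we keep only the at most $2M$ probes that contribute an entry to $T$. Finally, a sequence of at most $2M$ probes has at most $2MK^4$ signed tests, and therefore gives rise to at most $(2MK^4+1)^{2M}$ tuples.
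\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:labels}}]
For the values of $b$ and $D$ in Lemma \ref{lem:prism}, we have $\ln K+b^{-1}\ln D\le c\ln(MK)$. For $n\ge M$, we also have $b\ln n+\ln D\le cM\ln(Kn)$. Both claims follow from Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:definable}}]
The real exponential field is o-minimal (Wilkie, 1996), and hence distal (Simon, 2013). We use the following property of distal structures (Chernikov and Simon, 2015, Theorem 21; see also Chernikov et al., 2020). Let $\{E_v\}$ be a definable family of subsets of $\R^d$, indexed by a real vector $v$. Then there are an integer $b\ge1$ and a definable family $\{B_{v_1,\ldots,v_b}\}$ with the following property. For every finite set $\mathcal H$ of at least two indices and every $\theta\in\R^d$, there are $v_1,\ldots,v_b\in\mathcal H$ such that $B_{v_1,\ldots,v_b}$ contains $\theta$ and, for each $v\in\mathcal H$, is either contained in $E_v$ or disjoint from it.

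Apply this to
\[
E_v=\{\theta\in\Theta:\ \Psi_k(\theta,F)-\Psi_{k'}(\theta,F)>\tau\},\qquad v=(F,k,k',\tau).
\]
Each test \eqref{eq:tests} is positive exactly on one such set, and each probe supplies at least two distinct indices $v$. A sequence $Z$ of at most $b$ probes supplies at most $bK^4$ indices, and so at most $(bK^4)^b$ sets $B_{v_1,\ldots,v_b}$. Let the sets $C_j(Z)$ be the intersections of $\Theta$ with all subfamilies of these sets. Their number is at most $D=2^{(bK^4)^b}$. Let $C(Z,\theta)$ correspond to the subfamily of all sets that contain $\theta$.

Given a nonempty finite sequence of probes and $\theta\in\Theta$, let $\mathcal H$ be the set of indices of all its tests, and choose $v_1,\ldots,v_b$ as above. Let $Z$ be a subsequence of at most $b$ probes that supplies them. Then $C(Z,\theta)\subseteq B_{v_1,\ldots,v_b}$, so every test of the sequence is either positive everywhere or positive nowhere on $C(Z,\theta)$. Thus the class is $(b,D)$-decomposable, with $b$ and $D$ depending only on $\Psi$, and Theorem \ref{thm:general} applies.
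\end{proof}

\section*{References}
\begingroup
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\item Abramovich, F. and Davidovitch-Servadio, O. (2026). Optimal aggregation in multiclass classification. arXiv preprint.
\item Bhatt, A., Haghtalab, N. and Shetty, A. (2023). Smoothed analysis of sequential probability assignment. \emph{Advances in Neural Information Processing Systems} 36.
\item Bilodeau, B., Foster, D. J. and Roy, D. M. (2023). Minimax rates for conditional density estimation via empirical entropy. \emph{Annals of Statistics} 51, 762--790.
\item Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic Optimization}. Springer.
\item Chazelle, B. (1993). Cutting hyperplanes for divide-and-conquer. \emph{Discrete and Computational Geometry} 9, 145--158.
\item Chernikov, A., Galvin, D. and Starchenko, S. (2020). Cutting lemma and Zarankiewicz's problem in distal structures. \emph{Selecta Mathematica} 26.
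\item Chernikov, A. and Simon, P. (2015). Externally definable sets and dependent pairs II. \emph{Transactions of the American Mathematical Society} 367, 5217--5235.
\item Clarkson, K. L. and Shor, P. W. (1989). Applications of random sampling in computational geometry, II. \emph{Discrete and Computational Geometry} 4, 387--421.
\item Cover, T. M. (1991). Universal portfolios. \emph{Mathematical Finance} 1, 1--29.
\item Dempster, A. P. (1966). New methods for reasoning towards posterior distributions based on sample data. \emph{Annals of Mathematical Statistics} 37, 355--374.
\item Drmota, M., Jacquet, P., Wu, C. and Szpankowski, W. (2024). Minimax regret with unbounded weights. \emph{IEEE International Symposium on Information Theory}.
\item Ezra, E. and Sharir, M. (2019). A nearly quadratic bound for point-location in hyperplane arrangements, in the linear decision tree model. \emph{Discrete and Computational Geometry} 61, 735--755.
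\item Foster, D. J., Kale, S., Luo, H., Mohri, M. and Sridharan, K. (2018). Logistic regression: the importance of being improper. \emph{Conference on Learning Theory}.
\item Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. \emph{Annals of Statistics} 36, 2183--2206.
\item Kakade, S. M. and Ng, A. Y. (2004). Online bounds for Bayesian algorithms. \emph{Advances in Neural Information Processing Systems} 17.
\item Littlestone, N. and Warmuth, M. K. (1986). Relating data compression and learnability. Technical report, University of California, Santa Cruz.
\item McFadden, D. (1974). Conditional logit analysis of qualitative choice behavior. \emph{Frontiers in Econometrics}, Academic Press, 105--142.
\item Meiser, S. (1993). Point location in arrangements of hyperplanes. \emph{Information and Computation} 106, 286--303.
\item Nemirovski, A. (2000). Topics in non-parametric statistics. \emph{Lecture Notes in Mathematics} 1738, Springer.
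\item Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2024). Refined risk bounds for unbounded losses via transductive priors. arXiv preprint.
\item Rakhlin, A., Shamir, O. and Sridharan, K. (2012). Relax and randomize: from value to algorithms. \emph{Advances in Neural Information Processing Systems} 25.
\item Rigollet, P. (2012). Kullback--Leibler aggregation and misspecified generalized linear models. \emph{Annals of Statistics} 40, 639--665.
\item Seidel, R. (1993). Backwards analysis of randomized geometric algorithms. \emph{New Trends in Discrete and Computational Geometry}, Springer, 37--67.
\item Simon, P. (2013). Distal and non-distal NIP theories. \emph{Annals of Pure and Applied Logic} 164, 294--318.
\item Tsybakov, A. B. (2003). Optimal rates of aggregation. \emph{Learning Theory and Kernel Machines}, Springer, 303--313.
\item Wilkie, A. J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society} 9, 1051--1094.
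\item Wu, C., Heidari, M., Grama, A. and Szpankowski, W. (2023). Expected worst case regret via stochastic sequential covering. \emph{Transactions on Machine Learning Research}.
\item Wu, C. and Szpankowski, W. (2026). Tight stochastic sequential covers for general VC classes with unknown i.i.d.\ features. arXiv:2611.00788.
\end{list}
\endgroup

\end{document}
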